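\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}[definition]{Remark}
\newtheorem{quest}[definition]{Question}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{lem}[definition]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\UA}{\operatorname{D}^{\times}_{m,n}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\dd}{\,\mathrm d}
\numberwithin{equation}{section}

\begin{document}

\title[Concentration and uniform multiplicative approximation]{Concentration for Cartan actions and the dimension theory of uniform multiplicative approximation}
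\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{37A17, 37A25, 60F10, 11J13, 11J83}

\begin{abstract}
We prove an exponential concentration inequality for averages over arbitrary subsets of a higher-rank Cartan subgroup. The proof rests on an inequality that decouples the two sides of a Weyl chamber wall. The same method has two Diophantine consequences. First, the $m\times n$ matrices that are multiplicatively Dirichlet for $T^{-1}(\log T)^{-\lambda}$ form a set of packing dimension less than $mn$ for every $\lambda>m+n-2$. This threshold is sharp. Second, we determine the sequences of heights along which Littlewood's conjecture fails on a set of full Hausdorff dimension. This settles the full-dimension part of a problem of Neckrasov, Wu and Yang.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Averages over thin subsets of a Cartan subgroup}

Let $G$ be a connected linear semisimple Lie group without compact factors, let $\Gamma$ be an irreducible lattice, and let $\mu$ be the invariant probability measure on $X=G/\Gamma$. Let $\fa\cong\R^d$ be the Lie algebra of a maximal $\R$-split torus, acting by $a.x:=\exp(a)x$.

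Bandi, Fregoli and Kleinbock \cite{BFK} proved, when the simple factors of $G$ have higher rank, that averages of a smooth function over the dilates $tM$ of a compact submanifold $M\subset\fa$ converge almost everywhere. They use multiple mixing \cite{BEG} to estimate moments of a fixed order, so their exceptional sets are polynomially small in $t$. Statements about dimension need exponentially small exceptional sets. For Diophantine applications one also needs subsets of $\fa$ with no regularity at all. We show that a single geometric quantity gives the required control.

\begin{definition}
The \textsl{spread} of a compactly supported probability measure $\sigma$ on $\fa$ is
$$\ell(\sigma):=\inf_{a\in\fa,\ r\ge1}\ \frac{r}{\sigma(B(a,r))}.$$
\end{definition}

\begin{theorem}\label{thm:conc}
For every real $\varphi\in C_c^\infty(X)$ and every $\varepsilon>0$ there is $c>0$ such that every compactly supported probability measure $\sigma$ on $\fa$ satisfies
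$$\mu\left\{x:\left|\int\varphi(a.x)\dd\sigma(a)-\mu(\varphi)\right|>\varepsilon\right\}\le 2e^{-c\,\ell(\sigma)}.$$
\end{theorem}

\begin{cor}\label{cor:dil}
Let $\sigma$ be a compactly supported probability measure on $\fa$ that vanishes on sets of zero one-dimensional Hausdorff measure. For example, $\sigma$ may be the normalized volume on a compact $C^1$ submanifold of positive dimension. For real $\varphi\in C_c^\infty(X)$ put $\Delta_t(x):=|\int\varphi((ta).x)\dd\sigma(a)-\mu(\varphi)|$. Then for every $\varepsilon>0$ there is $c>0$ such that $\mu\{\Delta_t>\varepsilon\}\le2e^{-ct}$ for all $t>0$, and
$$\dim_H\Big\{x:\limsup_{t\to\infty}\Delta_t(x)>\varepsilon\Big\}<\dim X.$$
\end{cor}

\begin{rmk}\leavevmode
\begin{itemize}
\item[(i)] Large deviation bounds for the powers of one diagonalizable element are due to Khayutin \cite{Kha} in the $p$-adic case and to Kim and Mor \cite{KiM} in the real case. Mirzadeh \cite{Mir} applied the latter to a single segment in the uniform Littlewood problem.
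\item[(ii)] In $\SL_3(\R)$, take a $\sqrt t\times\sqrt t$ grid of mesh $\sqrt t$ with sides parallel to two walls. Every root takes only $O(\sqrt t)$ values on it, but its spread is of order $t$. Thus Theorem \ref{thm:conc} gives the same order of decay as for $t$ independent random variables.
\item[(iii)] The speed $t$ in Corollary \ref{cor:dil} cannot be improved in general, whatever the dimension of $\sigma$. If $\varphi\ge0$ is nonzero and vanishes near the closure of some $\fa$-orbit, then $\Delta_t=\mu(\varphi)$ on a ball of radius $\gg e^{-Ct}$.
\end{itemize}
\end{rmk}

\subsection{Uniform multiplicative approximation}

Let $m+n\ge3$. Following \cite{BFK}, write $Y\in\UA(\psi)$ if the matrix $Y\in\R^{m\times n}$, with rows $Y_i$, has the following property. For all large $T$ there are $\boldsymbol p\in\Z^m$ and $\boldsymbol q\in\Z^n\setminus\{0\}$ with
\begin{equation}\label{eq:sys}
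\prod_{i=1}^m|Y_i\boldsymbol q-p_i|<\psi(T),\qquad\prod_{l=1}^n\max\{1,|q_l|\}<T.
\end{equation}
Put $\psi_{1,\lambda}(T):=T^{-1}(\log T)^{-\lambda}$. The Khintchine-type theorem of \cite{BFK} says that $\UA(\psi_{1,\lambda})$ has full measure for $\lambda<m+n-2$ and is null for $\lambda>m+n-2$. We show that the dimension drops at the same exponent. Below, $\dim_H\le\dim_P$ are the Hausdorff and packing dimensions.

\begin{theorem}\label{thm:main}
There is $\kappa=\kappa(m,n)>0$ such that for all $\lambda>m+n-2$,
$$\dim_P\UA(\psi_{1,\lambda})\le mn-\kappa\Big(1-\frac{m+n-2}{\lambda}\Big).$$
In particular, $\bigcup_{\varepsilon>0}\UA(T^{-1-\varepsilon})$ has packing dimension at most $mn-\kappa$.
\end{theorem}

If \eqref{eq:sys} is required only for an unbounded set of $T$, the corresponding sets have full dimension. Dimension bounds for singular matrices were obtained in \cite{KKLM}, and in \cite{AG} for fixed weights. These concern a single ray in $\fa$. In \eqref{eq:sys} the weights depend on $Y$ and may jump arbitrarily as $T$ varies, so arbitrary subsets of $\fa$ have to be considered.

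\subsection{Between Littlewood's conjecture and its uniform version}

Let $\langle\xi\rangle$ denote the distance from $\xi$ to $\Z$. For an increasing unbounded sequence $\bQ=(Q_k)$ of real numbers greater than $1$, put
$$E_\bQ:=\Big\{(\xi_1,\xi_2)\in\R^2:\liminf_{k\to\infty}\ Q_k\min_{1\le q\le Q_k}\langle q\xi_1\rangle\langle q\xi_2\rangle>0\Big\}.$$
For $Q_k=2^k$ this is the set of exceptions to Littlewood's conjecture, which has dimension zero \cite{EKL}. The union over all $\bQ$ is the set of exceptions to the uniform version proposed in \cite{BFK}. Schleischitz \cite{Sch} showed that this union is nonempty.

Neckrasov, Wu and Yang \cite[Theorem 1.6]{NWY} proved that $E_\bQ$ is hyperplane absolute winning (HAW), hence of dimension $2$, if $Q_{k+1}\gg Q_k^{\,b}$ for some $b>1$. They asked for $\dim_HE_\bQ$ in general \cite[Problem 1.5]{NWY}, and singled out the case $\log Q_{k+1}/\log Q_k\to1$. Let $N_\bQ(t)$ be the largest size of a $1$-separated subset of $\{\log Q_k\}\cap[t,2t]$.

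\begin{theorem}\label{thm:EQ}\leavevmode
\begin{itemize}
\item[(a)] If $N_\bQ$ is bounded, then $E_\bQ$ is HAW.
\item[(b)] If $N_\bQ$ is unbounded, then $\dim_HE_\bQ\le15/8$.
\item[(c)] If $\log Q_{k+1}/\log Q_k\to1$, then $\dim_PE_\bQ\le3/2$.
\end{itemize}
In particular, $\dim_HE_\bQ=2$ if and only if $N_\bQ$ is bounded.
\end{theorem}

Part (a) follows directly from \cite{NWY}. Parts (b) and (c) are new.

These results do not decide Littlewood's conjecture or its uniform version in higher dimensions. Theorems \ref{thm:main} and \ref{thm:EQ} locate the thresholds for full dimension, but they do not compute the dimensions, and the endpoint $\lambda=m+n-2$ is not covered.

\begin{quest}
Is $\dim_HE_\bQ=0$ in case (c)? What is $\dim_H\UA(\psi_{1,\lambda})$ for $\lambda\ge m+n-2$?
\end{quest}

\subsection{Outline of the paper}

Section \ref{sec:abs} states two results on actions of $\SL_2(\R)$ and deduces Theorem \ref{thm:conc} and Corollary \ref{cor:dil}. The two results are proved in Section \ref{sec:pf}. Section \ref{sec:corr} introduces a chain of homogeneous measures and proves Theorem \ref{thm:EQ}. Theorem \ref{thm:main} is proved in Section \ref{sec:main}.

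We use three known ideas. The fact that a wall commutes with a copy of $\SL_2(\R)$ is basic in measure rigidity \cite{KaS,EKL}. Theorem \ref{thm:walk} is a continuous version of the confinement bound for walks on expanders, used in homogeneous dynamics in \cite{EMV,Kha}. Lemmas \ref{lem:thick} and \ref{lem:transfer} use Margulis' thickening argument.

\section{Two Abstract Theorems and Proofs of Theorem \ref{thm:conc} and Corollary \ref{cor:dil}}\label{sec:abs}

\subsection{Cutting along a wall}

Let $H=\SL_2(\R)$ and $K=\operatorname{SO}(2)$, and put
$$h_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\qquad u_y=\begin{pmatrix}1&y\\0&1\end{pmatrix},\qquad v_y=\begin{pmatrix}1&0\\y&1\end{pmatrix}.$$
Let $B_r$ be the set of $g\in H$ that move the point $\mathrm i$ of the upper half-plane by a hyperbolic distance at most $r$. It is symmetric and $K$-bi-invariant.

An action of $H$ preserving a probability measure $\nu$ has \textsl{gap} $(C_0,\omega)$, where $0<\omega\le1$, if
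\begin{equation}\label{eq:gap}
|\langle f\circ h_r,f'\rangle|\le C_0e^{-\omega r}\|f\|_2\|f'\|_2
\end{equation}
for all $r\ge0$ and all $K$-invariant $f,f'$ in the space $L^2_0(\nu)$ of functions of mean zero. By \cite{CHH}, there is a gap whenever a dense set of vectors has matrix coefficients in $L^p(H)$ for some fixed $p<\infty$. If $L^2_0(\nu)$ is tempered, then $C_0e^{-\omega r}$ can be replaced by $O((1+r)e^{-r/2})$.

Each restricted root $\alpha$ of $G$ gives a homomorphism $H\to G$, which we use to regard $h_s,u_y,v_y$ as elements of $G$. We have $h_s\in\exp\fa$, $\alpha(\log h_s)=s$, and
$$\exp(a)u_y\exp(-a)=u_{e^{\alpha(a)}y},\qquad\exp(a)v_y\exp(-a)=v_{e^{-\alpha(a)}y}.$$
Let $\nu$ be an $H$-invariant probability measure on $X$ with gap $(C_0,\omega)$, and put $\eta:=\omega/8$. Call a Borel function $\varphi:X\to[-1,1]$ \textsl{admissible} if it changes by at most $|y|$ under each of $u_y,v_y,h_y$. For a finite compactly supported measure $\tau$ on $\fa$, of mass $|\tau|$, put
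$$Z(\tau):=\int_X\exp\Big(\int\varphi(a.x)\dd\tau(a)\Big)\dd\nu(x).$$
Say that the wall $\{\alpha=s\}$ is \textsl{good} for $\tau$ if
$$\tau\{|\alpha-s|\le r\}\le\eta r/2\quad\text{for all }r>0.$$
A wall that is good for $\tau$ is good for every smaller measure.

\begin{theorem}\label{thm:cut}
Let $\varphi$ be admissible and let $\{\alpha=s\}$ be good for $\tau$. Let $\tau_-$ and $\tau_+$ be the restrictions of $\tau$ to $\{\alpha<s\}$ and $\{\alpha>s\}$. Then
$$Z(\tau)\le C(1+|\tau|)\,Z(\tau_-)Z(\tau_+),$$
where $C$ depends only on $C_0$ and $\omega$.
\end{theorem}

No separation between the supports of $\tau_-$ and $\tau_+$ is required. The second result concerns many parallel walls.

\begin{theorem}\label{thm:walk}
For every $0<\gamma<1/2$ there are $D\ge1$ and $\varepsilon>0$ with the following property. Suppose that $L^2_0(\nu)$ is tempered. Let $W_j,W_j'$ be Borel sets with $B_3W_j\subset W_j'$ and $\nu(W'_j)\le\varepsilon$. Then for every $k\ge1$,
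$$\nu\{x:h_{jD}x\in W_j\text{ for }1\le j\le k\}\ll_\gamma e^{-\gamma Dk}.$$
\end{theorem}

Good walls are supplied by the maximal inequality.

\begin{lem}\label{lem:wall}
Let $\alpha_1,\dots,\alpha_k$ be roots and let $\tau\ne0$. At least one of the following holds.
\begin{itemize}
\item[(i)] Some wall $\{\alpha_i=s\}$ is good and has mass at least $|\tau|/4k$ on each side.
\item[(ii)] There are intervals $J_i$ of length at most $12|\tau|/\eta$ such that $\tau\{\alpha_i\in J_i\text{ for all }i\}\ge|\tau|/2$.
\end{itemize}
\end{lem}

\begin{proof}
Let $J_i$ be the closed interval between the quantiles of orders $1/4k$ and $1-1/4k$ of $(\alpha_i)_*\tau$. Then $\tau\{\alpha_i\notin J_i\}\le|\tau|/2k$, and each interior point of $J_i$ has mass at least $|\tau|/4k$ on both sides. By the Hardy--Littlewood inequality, the set of $s$ for which $\{\alpha_i=s\}$ is not good has measure at most $12|\tau|/\eta$. So (i) holds if some $J_i$ is longer than this, and (ii) holds otherwise.
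\end{proof}

\subsection{Proof of Theorem \ref{thm:conc} assuming Theorem \ref{thm:cut}}

Take $\nu=\mu$ and let $\alpha_1,\dots,\alpha_d$ be the simple roots. The action of $G$ on $L^2_0(\mu)$ has a strong spectral gap. Hence the matrix coefficients of a dense set of vectors decay exponentially on $G$ at a fixed rate (see \cite{KeS} and \cite[\S3]{KM}). So the action is mixing, and the $d$ actions of $H$ have a common gap. After subtracting a constant and rescaling $\varphi$ and $\varepsilon$, we may assume that $\mu(\varphi)=0$ and that $\varphi$ is admissible for each $\alpha_i$.

We claim that there are $M\ge1$ and $\eta_1>0$ such that
\begin{equation}\label{eq:claim}
\log Z(\tau)\le\tfrac\varepsilon2|\tau|-\sqrt{|\tau|}
\end{equation}
whenever $|\tau|\ge M$ and $\tau(B(a,r))\le\eta_1r$ for all $a\in\fa$ and $r\ge1$. With $C$ as in Theorem \ref{thm:cut}, choose $M$ so that for all $z\ge M$,
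\begin{equation}\label{eq:M}
\tfrac\varepsilon2z-\sqrt z\ge1,\qquad\Big(\sqrt{\tfrac1{4d}}+\sqrt{1-\tfrac1{4d}}-1\Big)\sqrt z\ge\log\big(C(1+z)\big).
\end{equation}

Suppose first that $M\le|\tau|\le4dM$. The function $f(x)=\int\varphi(a.x)\dd\tau(a)$ has mean zero and $|f|\le4dM$. Hence $Z(\tau)\le1+e^{4dM}\|f\|_2^2$. For every $r\ge1$,
$$\|f\|_2^2\le|\tau|\,\eta_1r+|\tau|^2\sup_{\|a\|\ge r}|\langle\varphi\circ\exp(a),\varphi\rangle|.$$
Taking $r$ large and then $\eta_1$ small gives $Z(\tau)\le2$, and \eqref{eq:claim} follows.

Now suppose that $|\tau|>4dM$. In case (ii) of Lemma \ref{lem:wall}, half of the mass would lie in a ball of radius $O(|\tau|)$. This is impossible if $\eta_1$ is small. So a good wall splits $\tau$ into two parts of mass at least $|\tau|/4d>M$. By induction on $\lfloor|\tau|\rfloor$, both parts satisfy \eqref{eq:claim}. Theorem \ref{thm:cut} and \eqref{eq:M} then give \eqref{eq:claim} for $\tau$.

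Apply the claim to $\tau=\eta_1\ell(\sigma)\sigma$ and to $\pm\varphi$. If $\eta_1\ell(\sigma)\ge M$, Markov's inequality bounds the measure in question by $2e^{-\varepsilon\eta_1\ell(\sigma)/2}$. If $\eta_1\ell(\sigma)<M$, the assertion is trivial for small $c$. \qed

\subsection{Proof of Corollary \ref{cor:dil}}

The set where $\limsup_{r\to0}\sigma(B(a,r))/r=\infty$ has zero one-dimensional measure \cite[Theorem 6.9]{Mat}, so it is $\sigma$-null. For large $C_1$, the set of $a$ with $\sigma(B(a,r))\le C_1r$ for all $r>0$ therefore has measure close to $1$. Replacing $\sigma$ by its normalized restriction to this set changes $\Delta_t$ by at most $\varepsilon/2$. The $t$-dilate of the new measure has spread at least $t/4C_1$. Theorem \ref{thm:conc} now gives the first assertion.

The function $\Delta_t(x)$ is Lipschitz in $t$. It is $O(e^{Ct})$-Lipschitz in $x$ for some $C\ge1$. Thus, for a fixed small $\zeta>0$, every $x$ with $\limsup\Delta_t(x)>\varepsilon$ satisfies $\Delta_t(x)>2\varepsilon/3$ for infinitely many $t\in\zeta\mathbb N$. For each such $t$ we have $\Delta_t>\varepsilon/3$ on a ball of radius $\asymp e^{-Ct}$ about $x$. By the first assertion, within a fixed compact set $\{\Delta_t>2\varepsilon/3\}$ is covered by $O(e^{Ct\dim X-c't})$ balls of this radius, for some $c'>0$. Summing over $t\in\zeta\mathbb N$ bounds the dimension by $\dim X-c'/C$. \qed

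\section{Proof of Theorems \ref{thm:cut} and \ref{thm:walk}}\label{sec:pf}

Let $\cA_rF(x)$ be the average of $F(gx)$ over $g\in B_r$ with respect to Haar measure. The operator $\cA_r$ is a self-adjoint contraction of $L^2(\nu)$. It is unchanged by composition, on either side, with the projection onto $K$-invariant functions.

For $b\in B_1$, both $bB_{r+1}$ and $B_{r+1}b$ contain $B_r$. Hence for $F\ge0$ we have pointwise
\begin{equation}\label{eq:comp}
\cA_rF\ll_r\cA_{r+1}\cA_1F,\qquad\cA_rF\ll_r\cA_1\cA_{r+1}F.
\end{equation}
In particular, $\|\cA_rF\|_2\ll_r\|\cA_1F\|_2$. Also, the elements $v_yh_\theta u_{y'}$ with $|y|,|\theta|,|y'|\le1$ lie in $B_3$, and on this set Haar measure is comparable to $\mathrm dy\dd\theta\dd y'$.

\subsection{A reverse H\"older inequality}

\begin{lem}\label{lem:RH}
Let $F\ge0$ be bounded and Borel. Suppose that
\begin{equation}\label{eq:qi}
F(v_yx)\le e^{\eta(1+r)}F(x)\quad\text{for all }x\in X,\ r\ge0,\ |y|\le e^r.
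\end{equation}
Then $\|\cA_1F\|_2\ll\|F\|_1$, with a constant depending only on the gap. The same holds with $u_y$ in place of $v_y$.
\end{lem}

\begin{proof}
Put $F_r(x)=F(h_{-r}x)$ and $b(r)=\|\cA_1F_r\|_2$. By \eqref{eq:qi}, $F_r(v_yx)\ge e^{-\eta(1+r)}F_r(x)$ for $|y|\le1$. So for $r,s\ge0$ and $|y|,|\theta|,|y'|\le1$,
$$F_{r+s}(v_yh_\theta u_{y'}h_sx)\ge e^{-\eta(1+r+s)}F_r(px),\qquad\text{where }p=h_\theta u_{e^{-s}y'}\in B_2.$$
Replace $x$ by $gx$, and average over $g\in B_3$ and over $y,\theta,y'$. Since $pB_3\supset B_1$, we obtain
$$\cA_1F_r\ll e^{\eta(r+s)}\cA_3\big[(\cA_3F_{r+s})\circ h_s\big].$$
The function $\cA_3F_{r+s}$ is $K$-invariant, has integral $\|F\|_1$, and has $L^2$ norm $\ll b(r+s)$. Thus \eqref{eq:gap} gives
\begin{equation}\label{eq:rec}
b(r)\le C_1e^{\eta(r+s)}\big(\|F\|_1+e^{-\omega s}b(r+s)\big).
\end{equation}
Take $s=r$ and put $\beta(r)=e^{-2\eta r}b(r)$. As $4\eta=\omega/2$, we get
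$$\beta(r)\le C_1\|F\|_1+C_1e^{-\omega r/2}\beta(2r).$$
Choose $r_1$ with $C_1e^{-\omega r_1/2}\le1/2$. Since $\beta$ is bounded, it follows that $\sup_{r\ge r_1}\beta(r)\le2C_1\|F\|_1$. Now \eqref{eq:rec} with $r=0$ and $s=r_1$ gives $b(0)\ll\|F\|_1$.

For the last assertion, compose $F$ with the element of $K$ that conjugates $v_y$ to $u_{-y}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cut}}

Since $\nu$ is $h_s$-invariant, we may translate $\tau$ and assume that $s=0$. Put $F_\pm(x)=\exp\int\varphi(a.x)\dd\tau_\pm(a)$. A good wall has no mass, so $Z(\tau)=\int F_-F_+\dd\nu$. For $r\ge0$ and $|y|\le e^r$,
\begin{align*}
|\log F_+(v_yx)-\log F_+(x)|&\le2\int\min\{1,e^{r-\alpha(a)}\}\dd\tau_+(a)\\
&=2\int_r^\infty\tau_+\{\alpha\le z\}\,e^{r-z}\dd z\le\eta(1+r).
\end{align*}
So $F_+$ satisfies \eqref{eq:qi}. In the same way, $F_-$ satisfies it with $u_y$. Moreover, $|\log F_+(h_\theta x)-\log F_+(x)|\le|\theta||\tau|$. Hence for $|y|,|y'|\le1$ and $|\theta|\le(1+|\tau|)^{-1}$,
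$$Z(\tau)=\int F_-(u_{y'}x)F_+(u_{y'}x)\dd\nu\ll\int F_-(x)F_+(v_yh_\theta u_{y'}x)\dd\nu.$$
Averaging over these parameters and using \eqref{eq:comp}, we find
$$\frac{Z(\tau)}{1+|\tau|}\ll\langle F_-,\cA_3F_+\rangle\ll\langle\cA_1F_-,\cA_4F_+\rangle\ll\|\cA_1F_-\|_2\|\cA_1F_+\|_2.$$
Lemma \ref{lem:RH} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:walk}}

Let $\Sigma$ be the set to be estimated. Let $g_1,\dots,g_k$ be independent and uniformly distributed in $B_{D+3}$. Put $w_0=\mathrm i$ and $w_j=(g_j\cdots g_1)^{-1}\mathrm i$. Given the earlier steps, $w_j$ is uniform in the hyperbolic disc of radius $D+3$ about $w_{j-1}$.

If $e^{-(j-1)D}\le\operatorname{Im}w_{j-1}\le2e^{-(j-1)D}$, this disc contains the box
$$|\operatorname{Re}(w-w_{j-1})|\le e^{-(j-1)D},\qquad e^{-jD}\le\operatorname{Im}w\le2e^{-jD},$$
which has hyperbolic area $e^D$. So with probability at least $c_0^k$, where $c_0=e^{-3}/\pi$, every $w_j$ lies in its box.

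On this event put $\xi=\operatorname{Re}w_k$. Then $|\operatorname{Re}w_j-\xi|\le2e^{-jD}$, so $w_j$ is within distance $3$ of $\xi+\mathrm ie^{-jD}=(h_{jD}u_{-\xi})^{-1}\mathrm i$. In other words, $g_j\cdots g_1\in B_3h_{jD}u_{-\xi}$. Thus $x\in u_\xi\Sigma$ implies $g_j\cdots g_1x\in W_j'$ for all $j$. Integrating over $x$ and the $g_j$ gives
$$c_0^k\,\nu(\Sigma)\le\int1_{W_1'}\,\cA_{D+3}\big(1_{W_2'}\cdots\cA_{D+3}(1_{W'_k})\big)\dd\nu.$$
By temperedness, $\cA_{D+3}$ has norm at most $CDe^{-D/2}$ on $L^2_0(\nu)$, with $C$ absolute. So each operator $1_{W'_j}\cA_{D+3}1_{W'_{j+1}}$ has norm at most $\varepsilon+CDe^{-D/2}$ on $L^2(\nu)$. Therefore
$$\nu(\Sigma)\le c_0^{-k}\big(\varepsilon+CDe^{-D/2}\big)^{k-1}.$$
It remains to take $\varepsilon=e^{-D/2}$ and $D$ large. \qed

\section{Correspondence with Dynamics and Proof of Theorem \ref{thm:EQ}}\label{sec:corr}

\subsection{A chain of homogeneous measures}

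From now on $N=m+n$, $G=\SL_N(\R)$, and $X$ is the space of unimodular lattices in $\R^N$. We identify $\fa$ with $\{a\in\R^N:\sum a_k=0\}$. Let $\delta(x)$ be the least supremum norm of a nonzero vector of $x$. Put
$$u(Y)=\begin{pmatrix}I_m&Y\\0&I_n\end{pmatrix},\qquad x_Y=u(Y)\Z^N.$$
For $R\ge0$ let
$$\cC_R:=\{a\in\fa:\ a_1\ge\dots\ge a_m\ge-R,\quad a_{m+1}\le\dots\le a_N\le-R\}.$$

The lattices $a.x_Y$ need not be equidistributed in $X$ when some coordinates of $a$ are small, so we use intermediate measures. For $1\le i\le m$ and $1\le j\le n$, partition $\{1,\dots,N\}$ into
$$I=\{1,\dots,i\}\cup\{m+1,\dots,m+j\},\quad P=\{i+1,\dots,m\},\quad P^*=\{m+j+1,\dots,N\}.$$
Define
$$L_{i,j}:=\{g\in G:\ ge_k=e_k\text{ for }k\in P,\quad g^{\mathsf T}e_k=e_k\text{ for }k\in P^*\}.$$
In the order $P,I,P^*$, these are the block upper triangular matrices whose first and last diagonal blocks are identities. The middle block ranges over a copy $\SL_I$ of $\SL_{i+j}(\R)$. The group $L_{i,j}$ is normalized by $\exp\fa$ and contains every $u(Y)$. Let $\mu_{i,j}$ be the invariant probability measure on $L_{i,j}\Z^N$. Thus $\mu_{m,n}=\mu$.

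\begin{lem}\label{lem:temp}
Let $H$ act on two coordinates $p,p'\in I$. Then $L^2_0(\mu_{i,j})$ is tempered.
\end{lem}

\begin{proof}
Let $E_{kl}$ denote the matrix units. For $k\ne p,p'$ consider the groups $\exp(\R E_{kp}+\R E_{kp'})$ with $k\notin P^*$, and the groups $\exp(\R E_{pk}+\R E_{p'k})$ with $k\notin P$. Each lies in $L_{i,j}$ and forms with $H$ a copy of $\SL_2(\R)\ltimes\R^2$. A unitary representation of this group with no nonzero $\R^2$-fixed vector is tempered on $\SL_2(\R)$ \cite[Ch.~V, \S3.3]{HT}. So the orthogonal complement of the vectors fixed by all these groups is spanned by tempered subrepresentations, and is itself tempered.

If $|I|\ge3$, the groups generate $L_{i,j}$, and the fixed vectors are the constants. If $|I|=2$, they generate the unipotent radical, and the fixed vectors form $L^2(\SL_2(\R)/\SL_2(\Z))$. The mean-zero part of this space is tempered, because the modular surface has no exceptional eigenvalues \cite[Ch.~11]{Iwa}.
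\end{proof}

\begin{lem}\label{lem:thick}
There is a random element $g$ of $L_{1,1}$ with the following properties.
\begin{itemize}
\item[(i)] The conjugates $\exp(a)g\exp(-a)$, for all $R\ge0$ and $a\in\cC_R$, lie in a fixed compact subset of $L_{1,1}$.
\item[(ii)] If $Y$ is uniform in $[-1,2]^{m\times n}$ and independent of $g$, then the law of $gx_Y$ is at most a constant times $\mu_{1,1}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathfrak p$ be the span of $E_{11}-E_{m+1,m+1}$, the $E_{k1}$ with $2\le k\le m+1$, and the $E_{m+1,k}$ with $k\ge m+2$. It is a complement to the Lie algebra of $\{u(Y)\}$ in that of $L_{1,1}$. None of these basis vectors is expanded by any $a\in\cC_R$. Take $g=\exp\zeta$, with $\zeta$ uniform in a small closed ball of $\mathfrak p$. Then (i) holds. The map $(\zeta,Y)\mapsto\exp(\zeta)x_Y$ is a local diffeomorphism into $L_{1,1}\Z^N$ near its compact domain, which gives (ii).
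\end{proof}

\subsection{Proof of Theorem \ref{thm:EQ}}

Put $t_k=\log Q_k$. Suppose that $N_\bQ$ is bounded. Then the set of numbers $e^{\lceil t_k\rceil}$ is a union of finitely many sequences $\bQ'$ with $Q'_{k+1}\ge(Q_k')^2$. The set $E_\bQ$ contains the intersection of the corresponding sets $E_{\bQ'}$. These are HAW by \cite[Theorem 1.6]{NWY}, and so is their intersection. This proves (a).

For (b) and (c), take $m=2$, $n=1$ and $\nu=\mu_{1,1}$. Let $H$ act on the coordinates $1$ and $3$. It commutes with $z_r:=\operatorname{diag}(e^{-r/2},e^r,e^{-r/2})$.

\begin{lem}\label{lem:small}
For all $\rho,\varepsilon>0$ there is $l$ such that every $2$-separated set $\mathcal R\subset[0,\infty)$ with $l$ elements satisfies
$$\nu\{x:\delta(z_rx)\ge\rho\text{ for all }r\in\mathcal R\}\le\varepsilon.$$
\end{lem}

\begin{proof}
Assume that $\rho\le1/2$. A $\nu$-random lattice projects to a unimodular lattice $\Lambda$ in the coordinates $1$ and $3$. Given $\Lambda$, the second coordinate of a lift of $w\in\Lambda$ is $\vartheta(w)$ modulo $1$, where $\vartheta$ is uniform in $\operatorname{Hom}(\Lambda,\R/\Z)$. Discarding a set of measure $\varepsilon/2$, we may restrict $\Lambda$ to a compact set.

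There is then $r_1$ such that for $r\ge r_1$ the annulus $\frac12\rho e^{r/2}\le\|w\|_\infty<\rho e^{r/2}$ contains at least $\frac12\rho^2e^r$ pairs $\pm w$ of primitive vectors. These annuli are disjoint for distinct $r\in\mathcal R$. For each pair, the event $\langle\vartheta(w)\rangle<\rho e^{-r}$ has probability $2\rho e^{-r}$ and implies $\delta(z_rx)<\rho$. The events are pairwise independent, and their probabilities sum to at least $\rho^3(l-r_1-1)$. For large $l$, Chebyshev's inequality shows that the probability that none occurs is at most $\varepsilon/2$.
\end{proof}

The set $E_\bQ$ is a countable union of integer translates of sets
$$E=\Big\{Y=(\xi_1,\xi_2)\in[0,1]^2:\ Q_k\min_{1\le q\le Q_k}\langle q\xi_1\rangle\langle q\xi_2\rangle\ge c\text{ for all }k\ge k_0\Big\},$$
with $0<c<1$. Fix such a set. For $Y\in E$ and $k\ge k_0$ we have
\begin{equation}\label{eq:slice}
\delta(a.x_Y)\ge\sqrt c\quad\text{whenever }a_1,a_2\ge0\text{ and }a_1+a_2=t_k.
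\end{equation}
Indeed, a shorter vector would have $0<|q|<Q_k$ and $\langle q\xi_1\rangle\langle q\xi_2\rangle<c/Q_k$.

Call $[s_0,s_1]$ \textsl{$l$-rich} if, for each $s$ in it, the interval $[s/2,2s/3]$ contains $l$ of the numbers $t_k$, $k\ge k_0$, at mutual distance at least $1$. Let $\mathcal R_s$ be the set of the corresponding numbers $r=2t_k-s$. It is a $2$-separated subset of $[0,s/3]$. For such $r$, the element $a=\log(h_sz_r)$ lies in $\cC_0$ and satisfies
$$a_1+a_2=t_k,\qquad a_2-a_3\le a_1-a_3=s.$$

Let $Y'$ be within $e^{-s_1}$ of $E$, and let $g$ be as in Lemma \ref{lem:thick}. By \eqref{eq:slice}, there is $\rho=\rho(c)>0$ such that for all $s\in[s_0,s_1]$,
$$h_sgx_{Y'}\in W_s:=\{x:\delta(z_rx)\ge\rho\text{ for all }r\in\mathcal R_s\}.$$
Since $H$ commutes with $z_r$, the set $B_3W_s$ lies in a set of the same form, with $\rho$ divided by an absolute constant.

Fix $\gamma<1/2$ and take $D,\varepsilon$ from Theorem \ref{thm:walk}. Choose $l$ by Lemma \ref{lem:small} so that these larger sets have measure at most $\varepsilon$. By Lemma \ref{lem:temp} and the $h_{s_0}$-invariance of $\nu$, Theorem \ref{thm:walk} applies at the times $s=s_0+jD$. Together with Lemma \ref{lem:thick}(ii), it shows that the $e^{-s_1}$-neighborhood of $E$ has area $\ll e^{-\gamma(s_1-s_0)}$. Hence, for every $l$-rich interval,
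\begin{equation}\label{eq:cover}
E\text{ is covered by }O\big(e^{2s_1-\gamma(s_1-s_0)}\big)\text{ squares of side }e^{-s_1}.
\end{equation}

If $t_{k+1}/t_k\to1$, then for some $s_0$ every interval $[s_0,s_1]$ is $l$-rich. So $E$ has upper box dimension at most $2-\gamma$. Letting $\gamma\to1/2$ gives (c).

If $N_\bQ$ is unbounded, fix $0<\zeta<1/3$. By the pigeonhole principle, there are arbitrarily large $t$ such that $[t,(1+\zeta)t]$ contains $l$ of the $t_k$ at mutual distance at least $1$. Then $[\frac32(1+\zeta)t,2t]$ is $l$-rich, and \eqref{eq:cover} gives $\dim_HE\le2-\gamma(1-3\zeta)/4$. Letting $\zeta\to0$ and $\gamma\to1/2$ gives (b). \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

In this section $R\ge1$, and all constants depend only on $m$ and $n$.

\subsection{Weights on the cusp}

Let $\delta_i(x)$ be the least supremum norm of a vector of $x$ outside the span of $e_{i+1},\dots,e_m$. Put
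$$\Phi_i:=\min\big\{e^R,\max\{1,\delta_i^{-1}\}\big\}^N.$$
Then $1\le\Phi_1\le\dots\le\Phi_m\le e^{NR}$. If $g$ preserves the span of $e_{i+1},\dots,e_m$, then
\begin{equation}\label{eq:lip}
|\log\Phi_i(gx)-\log\Phi_i(x)|\le N\log\max\{\|g\|,\|g^{-1}\|\},
\end{equation}
where $\|\cdot\|$ is the operator norm for the supremum norm. This applies to all $g$ in $L_{i,j}$ and in $\exp\fa$. In particular, $(NR)^{-1}\log\Phi_i$ is admissible for every root of $\SL_I$.

\begin{lem}\label{lem:one}
For $a\in\cC_R$ we have $\int\Phi_i(a.x)\dd\mu_{i,j}(x)\ll R$.
\end{lem}

\begin{proof}
The $P^*$-coordinates of the vectors of $x$ are integers. Fix their values, and consider the vectors of $x$ that have these coordinates and lie outside $\R^P$. They form a random subset of a copy of $\R^{P\cup I}$, and its mean counting measure is Lebesgue measure. If the fixed values are not all zero, this holds because the set is a uniformly random translate of a unimodular lattice. Otherwise it follows from Siegel's theorem in $\R^I$, since the $P$-coordinates are uniform modulo $1$.

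Let $\varepsilon\ge e^{-R}$. For $k\in P^*$ we have $\varepsilon e^{-a_k}\ge1$, so at most $3\varepsilon e^{-a_k}$ integers $q$ satisfy $e^{a_k}|q|<\varepsilon$. Since $\sum a_k=0$, it follows that $\mu_{i,j}\{\delta_i(a.x)<\varepsilon\}\le(3\varepsilon)^N$. Integrating this bound gives the lemma.
\end{proof}

\subsection{Moving up the chain}

For $a\in\fa$ let $\bar a$ be the mean of the coordinates $a_p$, $p\in I$.

\begin{lem}\label{lem:transfer}
Let $S\subset\cC_R$ be finite, and let $W\ge NR|S|$. Suppose that for all $p,p'\in I$ the root $a_p-a_{p'}$ varies by at most $W$ on $S$. Suppose also that one of the following holds:
\begin{itemize}
\item[(A)] $i<m$, and $a_{i+1}-\bar a\ge3W$ for all $a\in S$;
\item[(B)] $j<n$, and $\bar a-a_{m+j+1}\ge3W$ for all $a\in S$.
\end{itemize}
Put $(i',j')=(i+1,j)$ in case \textup{(A)} and $(i',j')=(i,j+1)$ in case \textup{(B)}. Then
$$\int\prod_{a\in S}\Phi_i(a.x)\dd\mu_{i,j}\le C^{|S|}\int\prod_{a\in S}\Phi_{i'}(a.x)\dd\mu_{i',j'}.$$
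\end{lem}

\begin{proof}
We may assume that $S\neq\emptyset$. Put $F(x)=\prod_{a\in S}\Phi_{i'}(a.x)$, so that $1\le F\le e^W$. Since $\Phi_i\le\Phi_{i'}$, it suffices to bound $\int F\dd\mu_{i,j}$.

Consider case (A). Put $k=i+1$, $I'=I\cup\{k\}$ and $P'=P\setminus\{k\}$. Fix $a^0\in S$ and define $c\in\fa$ by
$$c_k=W,\qquad c_p=a^0_p-\overline{a^0}-W/|I|\ \ (p\in I),\qquad c_p=0\ \ (p\notin I').$$
Then $\exp(c)\in\SL_{I'}$. For $a\in S$ and $p\in I$ we have
\begin{equation}\label{eq:order}
a_p-c_p\le\bar a+2W\le a_k-c_k.
\end{equation}

The group $L_{i,j}$ is the stabilizer of $e_k$ in $L_{i',j'}$. The orbit of $e_k$ is $\R^{P'}\times(\R^{I'}\setminus\{0\})$, and its orbit under the integer points is $\Z^{P'}\times\Z^{I'}_{\rm prim}$. Let
$$\Omega=\{w\in\R^{I'}:1\le w_k\le2,\ |w_p|\le1\text{ for }p\in I\}.$$
For $w\in\Omega$, let $g_w\in\SL_{I'}$ send $e_k$ to $w$ and act on $\R^I$ as a positive scalar. For $y\in[0,1)^{P'}$, let $n_y=\exp(\sum_py_pE_{pk})$. Then $g_w\exp(c)n_y$ sends $e_k$ to $y+e^Ww$.

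Choose $w$ and $y$ uniformly, and $x$ according to $\mu_{i,j}$, all independently. By unfolding, the lattice $g_w\exp(c)n_yx$ has law $\varrho\,\mu_{i',j'}$. Here $\varrho(g\Z^N)$ is proportional to the number of points of $g(\Z^{P'}\times\Z^{I'}_{\rm prim})$ in $[0,1)^{P'}\times e^W\Omega$. This equals the number of primitive points in $e^W\Omega$ of the lattice given by the $\SL_{I'}$-block of $g$. As $|I'|\ge3$, the formulas of Siegel and Rogers \cite{Rog} show that this number has mean $\asymp e^{|I'|W}$ and variance $\ll e^{|I'|W}$. Hence $\|\varrho-1\|_2\ll e^{-W}$.

For $a\in S$ we have
$$\exp(a-c)\,g_w\exp(c)n_y=\big[\exp(a-c)g_w\exp(c-a)\big]\big[\exp(a)n_y\exp(-a)\big]\exp(a).$$
The first bracket is bounded by \eqref{eq:order}. The second is bounded because $a_p\le a_k$ for $p\in P'$. Both lie in $L_{i',j'}$. Put $\widetilde F=F\circ\exp(-c)$. Then \eqref{eq:lip} gives $F(x)\le C^{|S|}\widetilde F(g_w\exp(c)n_yx)$. Integrating, and using that $\exp(c)$ preserves $\mu_{i',j'}$, we get
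$$C^{-|S|}\int F\dd\mu_{i,j}\le\int\widetilde F\varrho\dd\mu_{i',j'}\le\int F\dd\mu_{i',j'}+O(1)\ll\int F\dd\mu_{i',j'}.$$

In case (B), take $k=m+j+1$ and apply the automorphism $g\mapsto(g^{\mathsf T})^{-1}$. It exchanges the roles of $P$ and $P^*$ and replaces $a$ by $-a$. The inequalities needed for the second bracket become $a_k\le a_p$ for $p\in P^*$, and these hold on $\cC_R$. The argument used only that $1\le F\le e^W$ and that $\Phi_{i'}$ changes by a bounded factor under bounded elements of $L_{i',j'}$. So it applies unchanged.
\end{proof}

\subsection{Independence on separated slices}

Put $t(a):=a_1+\dots+a_m$.

\begin{prop}\label{prop:indep}
There are $K_0,C,\theta>0$ with the following property, for all $i$ and $j$. Let $S\subset\cC_R$ be finite, with $|t(a)-t(a')|\ge K_0R$ for distinct $a,a'\in S$. Then there is $S'\subset S$ such that $|S'|\ge\theta|S|$ and
\begin{equation}\label{eq:indep}
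\int\prod_{a\in S'}\Phi_i(a.x)\dd\mu_{i,j}(x)\le(2R)^{C|S|}.
\end{equation}
\end{prop}

\begin{proof}
We use downward induction on $i+j$. The constants $C$ and $\theta$ may change at each of the finitely many steps.

\smallskip
\emph{Step 1: cutting.} By Lemma \ref{lem:temp}, Theorem \ref{thm:cut} applies to $\nu=\mu_{i,j}$, to $\varphi=(NR)^{-1}\log\Phi_i$, and to every root of $\SL_I$. Give each point of $S$ the mass $NR$, and apply Lemma \ref{lem:wall} to these roots. If alternative (i) holds, split $S$ along the good wall and repeat with each part. This produces a binary tree of subsets of $S$, in which each child has at least $1/4N^2$ times as many points as its parent. The leaves partition $S$ and satisfy alternative (ii).

Suppose that a subset $\Sigma'$ has been chosen in each leaf $\Sigma$, and let $S'$ be their union. The walls remain good when points are removed. So Theorem \ref{thm:cut} bounds the integral in \eqref{eq:indep} by the product of the integrals for the sets $\Sigma'$, times a factor $O(Rb)$ for each internal node with $b$ points.

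There are fewer than $|S|$ internal nodes. Each split $b=b_1+b_2$ satisfies $\sqrt{b_1}+\sqrt{b_2}-\sqrt b\gg\sqrt b\gg\log b$. By induction on the tree, the sum of $\log b$ over the internal nodes is therefore $O(|S|-\sqrt{|S|})$. So the total loss is at most $(2R)^{O(|S|)}$, and it suffices to prove the proposition for each leaf.

\smallskip
\emph{Step 2: the leaves.} Let $\Sigma$ be a leaf with $b$ points. If $b<8$, keep one point and use Lemma \ref{lem:one}.

Suppose that $b\ge8$, and put $W=12NRb/\eta$. By alternative (ii), there is $\Sigma_0\subset\Sigma$ with at least $b/2$ points, on which every root of $\SL_I$ varies by at most $W$. Call $a\in\Sigma_0$ \textsl{central} if it satisfies neither (A) nor (B) of Lemma \ref{lem:transfer}. For a central point,
$$-R\le a_k<\bar a+3W\ \ (k\in P),\qquad\bar a-3W<a_k\le-R\ \ (k\in P^*).$$

We check that $\bar a=O(W)$, using $|I|\bar a=-\sum_{k\in P\cup P^*}a_k$. If $P\ne\emptyset$ then $\bar a>-R-3W$, and if $P=\emptyset$ then $\bar a\ge0$. If $P^*\ne\emptyset$ then $\bar a<3W$, and if $P^*=\emptyset$ then $\bar a\le mR$. It follows that $a_k=O(W)$ for $k\in P\cup P^*$ as well.

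For $p\in I$, the difference $a_p-\bar a$ varies by at most $W$ on $\Sigma_0$. Hence the values $t(a)$ at central points lie in an interval of length $O(W)=O(Rb)$. There are therefore at most $1+O(b/K_0)$ central points. Fix $K_0$ so large that this is at most $1+b/8\le b/4$.

If $(i,j)=(m,n)$, every point of $\Sigma_0$ is central. So leaves with $b\ge8$ do not occur, and this starts the induction. Otherwise there is $\Sigma_1\subset\Sigma_0$ with at least $b/8$ points, all satisfying (A) or all satisfying (B). Apply the induction hypothesis for the corresponding $(i',j')$ to $\Sigma_1$. Then apply Lemma \ref{lem:transfer} to the resulting subset $\Sigma'$. This gives \eqref{eq:indep} for the leaf.
\end{proof}

\subsection{Completion of the proof}

Fix $\lambda>N-2$ and $T_0>1$. Let $\mathcal D$ be the set of $Y\in[0,1]^{m\times n}$ for which \eqref{eq:sys}, with $\psi=\psi_{1,\lambda}$, is solvable for all $T\ge T_0$. The set $\UA(\psi_{1,\lambda})$ is a countable union of integer translates of such sets. So it suffices to bound the upper box dimension of $\mathcal D$.

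Let $t$ be large and define $R$ by $e^{NR}=t^\lambda$. Let $J$ be a maximal arithmetic progression in $[t,2t]$ with difference $K_0R$. Thus $|J|\asymp t/(\lambda\log t)$.

Let $Y\in\mathcal D$ and $s\in J$. Take a solution of \eqref{eq:sys} with $T=e^s$, in which each $p_i$ is a nearest integer to $Y_i\boldsymbol q$. There are $\xi_i,\zeta_l\ge0$ such that
$$|Y_i\boldsymbol q-p_i|\le e^{-\xi_i},\qquad|q_l|\le e^{\zeta_l},\qquad\sum_i\xi_i=s+NR,\qquad\sum_l\zeta_l=s.$$
Put $a_i=\xi_i-R$ and $a_{m+l}=-\zeta_l-R$. Then $a\in\fa$, $t(a)=s+nR$, and $a_i-a_{m+l}\le5t$. The lattice $a.x_Y$ has a vector of norm at most $e^{-R}$ with $\boldsymbol q\ne0$.

After one permutation of the rows and columns of $Y$, we have $a\in\cC_R$ for at least $|J|/(m!\,n!)$ values of $s$. There are finitely many permutations, so we need only treat those $Y$ for which the identity works.

For each $s\in J$, fix a $1$-net in $\cC_R\cap\{t(a)=s+nR\}$ with $O(t^{N-2})$ points. Replace each $a$ by a nearest point of its net, and apply Proposition \ref{prop:indep} with $i=j=1$. We obtain a set $S'$, with at most one point in each net, such that
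\begin{equation}\label{eq:good}
|S'|\ge\theta'|J|,\qquad\int\prod_{a\in S'}\Phi_1(a.x)\dd\mu_{1,1}\le(2R)^{C|J|},
\end{equation}
where $\theta'=\theta/(m!\,n!)$.

Let $Y'$ be within $e^{-5t}$ of $Y$, and let $g$ be as in Lemma \ref{lem:thick}. By \eqref{eq:lip}, we have $\Phi_1(a.(gx_{Y'}))\gg t^\lambda$ for all $a\in S'$. For a fixed $S'$ satisfying \eqref{eq:good}, Markov's inequality and Lemma \ref{lem:thick}(ii) show that such $Y'$ form a set of measure at most $(2R)^{O(|J|)}t^{-\lambda|S'|}$.

The number of possible sets $S'$ with $k$ elements is at most $2^{O(|J|)}t^{(N-2)k}$. Summing over $k\ge\theta'|J|$, we find that the $e^{-5t}$-neighborhood of $\mathcal D$ has measure at most
$$(2R)^{O(|J|)}\,t^{-(\lambda-N+2)\theta'|J|}\le\exp\Big(-5\kappa\Big(1-\frac{N-2}\lambda\Big)t+o(t)\Big)$$
for some $\kappa=\kappa(m,n)>0$. Here we used $|J|\log(2R)=o(t)$. This holds for all large $t$, so $\mathcal D$ has upper box dimension at most $mn-\kappa(1-(N-2)/\lambda)$.

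Finally, $\bigcup_{\varepsilon>0}\UA(T^{-1-\varepsilon})$ is contained in $\UA(\psi_{1,\lambda})$ for every $\lambda$. Letting $\lambda\to\infty$ gives the last assertion of the theorem. \qed

\end{document}
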